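# Nested QNEAT: Evolution of Quantum Circuit Architecture with a Polynomial-Time Guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

Evolutionary architecture search builds variational quantum circuits by adding random gates and keeping those that help. The QNEAT algorithm of Giovagnoli, Ma and Tresp does this successfully on eight-vertex MaxCut instances, but has no convergence guarantee. We give a variant on the same constrained architecture and prove that it finds exact optima at every size. It inserts nearest-neighbour gates at random positions and only compares energies. From any initial genome, it reaches the uniform superposition of all optima of any frustration-free Ising Hamiltonian on $n$ qubits in $O(n^3)$ expected generations, whatever the weights, number and locality of the terms. This includes every satisfiable XORSAT instance. A layered version uses $O(n^2)$ comparisons, which is optimal. It solves MaxCut exactly on all bipartite and barbell graphs and prepares a ground state of every CSS code Hamiltonian. By contrast, elitist bit-flip evolution with an unselected CNOT architecture needs superpolynomial time. All results are theoretical.

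## 1 Introduction

Variational quantum circuits (VQCs) are a leading approach to optimization and learning on noisy quantum hardware. Their performance depends on the architecture. A small circuit may be unable to express the solution, while a large one accumulates noise and can have a barren plateau [2].

QNEAT [1] addresses this by adapting the neuroevolution algorithm NEAT [3] to circuits of rotations (ROTs) and nearest-neighbour CNOTs. On four graphs with eight vertices it is reported to reach the accuracy of four-layer QAOA [4] with fewer gates. Its authors leave larger instances open.

We show that a change in how mutations are judged gives a provably efficient algorithm. One circuit is evaluated on a nested family of inputs. Each mutation affects exactly one of these inputs and is selected on that input alone. We call the method *nested QNEAT*. Table 1 lists its guarantees.

| Problem on $n$ qubits | Energy evaluations to an exact optimum |
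|---|---|
| Frustration-free Ising, mutation sites drawn at random | $O(n^3)$ |
| Frustration-free Ising, mutation sites taken in layers | $O(n^2)$ |
| MaxCut on bipartite (including ladder) and barbell graphs | $O(n^2)$ |
| MaxCut on caveman graphs with boundedly many caves | polynomial |
| Ising with an optimum violating a bounded number $k$ of terms | $O(n^{k+2})$ |
| CSS code Hamiltonians | $O(n^2)$ |

*Table 1. The first bound holds in expectation and the others with high or constant probability.*

These are results about mutation and selection, and we claim no quantum speed-up. The circuits are classically simulable, and Gaussian elimination solves a frustration-free instance once its terms are listed. Our algorithms never see the terms.

Section 2 reviews earlier work. Sections 3 and 4 describe the method, Section 5 the problems, and Section 6 the results. Section 7 treats two objectives at once.

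## 2 Related work

Evolutionary circuit search includes EVQE [5], QNEAT and the recent EXAQC [6]; see the survey [7]. The evidence for these methods is numerical. We know of no polynomial bound for a method of this kind on the classes in Table 1.

Other methods fix one parity at a time. Examples are recursive QAOA [8], ADAPT-Clifford [9], stabilizer edge contraction [10], iterative reduction with backtracking [11] and the greedy algorithm for linear equations of Crowston et al. [12]. They read the instance to choose and carry out each reduction. Our circuits end up encoding a sequence of reductions of the same kind, but find it from energy comparisons.

Parity constraints are a standard hard case for heuristics. Every solver tested in [13] scaled exponentially on planted 3-regular 3-XORSAT, most of them on a quadratic encoding. Better empirical scaling was reported in [14]. Hen [15] suggested looking for heuristics that discover XOR relations. Liepins and Vose [16] proposed affine changes of representation for genetic algorithms. Berny [17] introduced the Affine OneMax benchmark and solved it by Fourier learning [18]. We prove that a suitable representation can itself be evolved.

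Our analysis borrows several tools:

- mean fitness over subspaces, from Holland's schemata [19];
- the isolation argument of Valiant and Vazirani [20];
- spectral gaps from angles between projections [21];
- the discrepancy count of Harvey and Ginsberg [22].

The new elements are the nested selection rule and its convergence analysis.

## 3 Nested evolution for Variational Quantum Circuits

We maximize the energy of

$$H=\sum_{a\in\mathbb F_2^n}c_aZ^a,\qquad f(y)=\langle y|H|y\rangle=\sum_a c_a\chi_a(y),\qquad \chi_a(y)=(-1)^{a\cdot y},$$

where the $c_a$ are real and $n\ge2$. Write $\mathrm{Opt}$ for the set of maximizers of $f$, and $m(A)$ for the mean of $f$ on a set $A$. Energies are exact until Section 6.5.

### 3.1 The architecture

A circuit $U$ consists of $X$ gates and CNOTs between adjacent wires. Up to phase, $X$ and Hadamard gates are ROTs, and Hadamards reverse the direction of a CNOT. So $U$ belongs to the constrained architecture of [1]. It acts as

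$$U|y\rangle=|x+y_1v_1+\dots+y_nv_n\rangle$$

for a point $x$ and a basis $v_1,\dots,v_n$ of $\mathbb F_2^n$.

There are $n+1$ encoding layers. Encoding $t$ applies Hadamards to the first $t$ wires, which gives

$$|\psi_t\rangle=U\,|+\rangle^{\otimes t}|0\rangle^{\otimes(n-t)}.$$

This is the uniform superposition over $A_t=x+\mathrm{span}(v_1,\dots,v_t)$.

### 3.2 Genome

The genome is the *flag* $A_0\subset A_1\subset\dots\subset A_n$, a chain of affine subspaces with $\dim A_t=t$. Its energies and *gains* are

$$e_t=\langle\psi_t|H|\psi_t\rangle=m(A_t),\qquad g_t=e_{t-1}-e_t\quad(1\le t\le n).$$

### 3.3 Mutation

A mutation has a *site* $t\in\{0,\dots,n-1\}$ and inserts gates directly after the encoding layer.

- At site $0$ there is one offspring, with an extra $X$ on wire 1. It replaces $A_0$ by the other point of $A_1$.
- At site $t\ge1$ there are two offspring. Each receives the two oppositely directed CNOTs on wires $t,t+1$, in one of the two orders. The pair $(v_t,v_{t+1})$ becomes $(v_t+v_{t+1},v_t)$ or $(v_{t+1},v_t+v_{t+1})$.

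A mutation at site $t$ changes $A_t$ and no other member of the flag. For $t\ge1$, the parent and its offspring realize the three subspaces strictly between $A_{t-1}$ and $A_{t+1}$.

The next lemma, a form of the Bruhat decomposition, keeps circuits small.

**Lemma 1.** *Every flag is realized in depth $O(n)$ by at most $n(n-1)$ nearest-neighbour CNOTs and $n$ $X$ gates. Any two flags inside a fixed $A_s$ are connected by mutations at sites below $s$.*

*Proof.* Let $V'_1\subset\dots\subset V'_{n-1}$ be the direction spaces of the target flag. For $t=1,\dots,n-1$ in turn, one of $v_t$, $v_{t+1}$, $v_t+v_{t+1}$ lies in the hyperplane $V'_{n-1}$. Make it the new $v_t$, using at most one mutation. Afterwards $v_1,\dots,v_{n-1}$ span $V'_{n-1}$. Repeat inside that space, and so on.

This takes at most $n(n-1)/2$ mutations and leaves $x$ unchanged. Step $t$ of pass $j$ can be scheduled at time $t+2j$. Starting from the $X$ gates that prepare the target point proves the first claim.

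To move $x$ to $x'\ne x$, first arrange $v_1=x+x'$ and then mutate at site 0. The same procedure works inside $A_s$. ∎

We rewrite the circuit in this form after each generation. Rewriting does not involve $H$ and does not affect the evolution of the flag.

### 3.4 Speciation

NEAT uses species to protect innovations that are not yet useful. Here the encodings play that role. A mutation at site $t\ge1$ has no effect on the bit string $A_0$, so it competes only on encoding $t$.

A *generation at site $t$* evaluates $e_t$ for the parent and its offspring and keeps the best. Ties are broken uniformly at random.

## 4 The algorithm

The basic algorithm has no hyperparameters and stores only the genome.

> **Algorithm 1 (nested QNEAT).** Start from any genome and repeat:
> 1. Draw $t$ uniformly from $\{0,\dots,n-1\}$.
> 2. Perform a generation at site $t$.

The second version visits the sites in order and freezes one level after each successful layer. A parameter $q\in[0,1/2]$ allows it to keep a worse choice occasionally.

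> **Algorithm 2 (layered version).** Set $s=n$. Repeat $36n$ times, stopping early if $s=0$:
> 1. Replace $A_0,\dots,A_{s-1}$ by a uniformly random flag inside $A_s$.
> 2. Perform generations at sites $0,1,\dots,s-1$, in this order.
> 3. If $e_{s-1}>e_s$, insert an $X$ on input wire $s$ with probability $q$, and then decrease $s$ by one.
>
> Output the circuit for $|\psi_s\rangle$.

The $X$ gate in step 3 replaces $A_{s-1}$ by its complement in $A_s$.

## 5 Problem settings

A point $y$ *violates* the term $a\ne0$ if $c_a\chi_a(y)<0$. We call $f$ *frustration-free* if some point violates no term. In that case $\mathrm{Opt}$ consists of exactly these points. It is an affine subspace of dimension $n-r$, where $r$ is the rank of $\{a:c_a\ne0\}$.

Examples are satisfiable weighted XORSAT in its native multi-spin form, Affine OneMax, and MaxCut on bipartite graphs with positive weights.

A character that is not constant on an affine subspace has mean zero there. Hence, for affine subspaces $B\subset A$ and any $y\in B$,

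$$m(B)-m(A)=\sum_{\substack{a:\ \chi_a\text{ constant on }B\\ \text{but not on }A}}c_a\chi_a(y).\tag{1}$$

A *split* divides $A$ into two parallel affine *halves*, whose means average to $m(A)$. Equation (1) gives the following property.

**(P)** *If $f$ is frustration-free, a half of $A$ containing an optimum has mean at least $m(A)$. Consequently, a half with mean above $m(A)$ contains all of $A\cap\mathrm{Opt}$.*

For general $f$ we measure how often the better half is the wrong one. Call a split *proper* if its halves have different means. Proper splits correspond to the nonzero nonconstant Fourier terms of $f$ restricted to $A$.

For $A$ meeting $\mathrm{Opt}$, set $\delta(A)=0$ if $f$ is constant on $A$. Otherwise set

$$\delta(A)=\max_{\text{proper splits}}\ \min_{\text{halves }B\text{ meeting }\mathrm{Opt}}\Big(\delta(B)+\mathbf 1[m(B)<m(A)]\Big).$$

The *discrepancy* of $f$ is $\delta(f)=\delta(\mathbb F_2^n)$.

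## 6 Results

### 6.1 Evolution

We first show that selection carries positive gains towards the top of the flag.

**Lemma 2.** *For every $f$, a generation at site $t$ has the following properties.*

*(a) It does not decrease $g_{t+1}$, does not increase $g_t$ (if $t\ge1$), and leaves the other gains unchanged.*

*(b) If $t\ge1$ and $g_t>0$ before it, then $g_{t+1}>0$ after it.*

*(c) If $g_{t+1}<0$ before it, then afterwards either $g_{t+1}>0$, or $t\ge1$ and $g_t<0$.*

*Proof.* Only $e_t$ changes, and it does not decrease. This proves (a). At site 0 the better point of $A_1$ is kept, which proves (c) there.

Let $t\ge1$. Call the candidates $B_1=A_t,B_2,B_3$, and put $\alpha_i=m(B_i)-e_{t+1}$. Points of $A_{t-1}$ lie in all three candidates, and the other points of $A_{t+1}$ lie in exactly one. Thus $\sum_i m(B_i)=e_{t-1}+2e_{t+1}$, and so

$$g_{t+1}=\alpha_1,\qquad g_t=\alpha_2+\alpha_3.\tag{2}$$

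After selection, $g_{t+1}$ is the largest $\alpha_i$ and $g_t$ is the sum of the other two. If $\alpha_2+\alpha_3>0$, the largest is positive, which proves (b). If $\alpha_1<0$ and the largest is not positive, the two smallest have a negative sum, which proves (c). ∎

Selection has nothing to act on when all gains vanish. Call a flag $A_0\subset\dots\subset A_s=A$ *flat* if $g_1=\dots=g_s=0$. We show that neutral mutations leave flat flags quickly.

Define the *free walk* on the flags inside $A$ as follows. Draw $t$ uniformly from $\{0,\dots,n-1\}$. If $t<s$, choose uniformly among the parent and its offspring at site $t$. Otherwise do nothing.

**Lemma 3.** *The transition operator $P$ of the free walk is symmetric and positive semidefinite. On functions of mean zero its norm is at most $1-\gamma/n$, where $\gamma=1-2\sqrt2/3$.*

*Proof.* Use the uniform measure on flags. Let $\Pi_t$ be the orthogonal projection that averages over $A_t$ with the other members fixed. Put $Q_t=I-\Pi_t$ and $L=\sum_{t<s}Q_t$. Then $P=I-L/n\succeq0$. By Lemma 1, the kernel of $L$ consists of the constants.

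Fix a real function $u$ and let $w_t=\|Q_tu\|$. If $|t-t'|\ge2$, the projections commute, so $\langle Q_tu,Q_{t'}u\rangle\ge0$.

For adjacent sites, suppose that all eigenvalues of $\Pi_t\Pi_{t+1}\Pi_t$ other than 1 are at most $\kappa_t^2$. Then

$$\langle Q_tu,Q_{t+1}u\rangle\ge-\kappa_tw_tw_{t+1}.$$

Indeed, Jordan's lemma splits the space orthogonally into invariant lines and planes. On a line the inner product is nonnegative. On a plane, $Q_t$ and $Q_{t+1}$ project onto two lines whose angle has cosine at most $\kappa_t$. Summing and applying Cauchy–Schwarz gives the inequality.

To compute $\kappa_t$, fix all members except $A_t$ and $A_{t+1}$.

- For $t\ge1$, this pair is an incident point and line of the Fano plane. The walk from a point to a line to a point stays put with probability $1/3$ and reaches each other point with probability $1/9$. Its nontrivial eigenvalue is $2/9$, so $\kappa_t=\kappa:=\sqrt2/3$.
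- For $t=0$, the pair is an incident point and line of the four-point affine plane. The probabilities are $1/2$ and $1/6$, so $\kappa_0=1/\sqrt3$.

Now use $2w_tw_{t+1}\le w_t^2+w_{t+1}^2$ for $t\ge1$. For $t=0$ use $2\kappa_0w_0w_1\le(\kappa_0^2/\kappa)w_0^2+\kappa w_1^2$, where $\kappa_0^2/\kappa=1/\sqrt2<2\kappa$. This gives

$$\|Lu\|^2\ge(1-2\kappa)\sum_tw_t^2=\gamma\langle u,Lu\rangle.$$

Every nonzero eigenvalue of $L$ is therefore at least $\gamma$. ∎

**Lemma 4.** *Let $f$ be nonconstant on an affine subspace $A$ of dimension $s$.*

*(a) A uniformly random flag inside $A$ is non-flat with probability at least $2/9$.*

*(b) From any flag, the free walk is at a non-flat flag after $T=75ns$ steps with probability at least $1/9$.*

*Proof.* Let $S=\{y\in A:f(y)\ne m(A)\}$, which is nonempty. For a level $t$, put $N=|S\cap A_t|$. If $N=1$, then $m(A_t)\ne m(A)$ and the flag is not flat. Also $\mathbf 1[N=1]\ge N-N(N-1)$.

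For a uniform flag, $\mathbb EN=\mu_t:=|S|2^{t-s}$. Two distinct points both lie in $A_t$ with probability at most $4^{t-s}$, so $\mathbb E[N(N-1)]\le\mu_t^2$.

If $\mu_0\ge1/3$, take $t=0$, where $N(N-1)=0$. Otherwise take $t$ with $1/3\le\mu_t<2/3$, which exists because $\mu_s\ge1$. In both cases

$$\mathbb E[N-N(N-1)]\ge2/9.\tag{3}$$

This proves (a).

For (b), write $N-N(N-1)$ as a signed sum of $|S|^2\le4^s$ indicators $u=\mathbf 1[Y\subset A_t]$, each with $|Y|\in\{1,2\}$. The affine group of $A$ acts transitively on flags and commutes with $P$. The subgroup fixing $Y$ pointwise has index at most $4^s$, so each of its orbits has measure at least $4^{-s}$.

The function $P^Tu$ is constant on these orbits. Hence, at every flag $F$,

$$|P^Tu(F)-\mathbb Eu|\le2^s\|P^Tu-\mathbb Eu\|\le2^se^{-\gamma T/n}.$$

The total error in (3) is at most $8^se^{-75\gamma s}$. This is at most $1/9$, since $75\gamma>\ln72$. ∎

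**Theorem 1.** *Let $f$ be frustration-free of rank $r$. From any genome, Algorithm 1 reaches $A_{n-r}=\mathrm{Opt}$ within $677\,rn^2$ generations in expectation, and this equality then persists.*

From that time on, $|\psi_{n-r}\rangle$ is the uniform superposition of all optima and $|\psi_0\rangle$ is an optimal bit string.

*Proof.* Let the *index* $s$ be the least nonnegative integer such that $g_t>0$ for all $t>s$. Applying (P) from level $n$ downwards gives $\mathrm{Opt}\subset A_s$. Thus $s\ge n-r$, with equality exactly when $A_s=\mathrm{Opt}$.

*The index never increases.* By Lemma 2(a), a generation at a site $t\le s$ keeps all gains above level $s$ positive.

At a site $t>s$ we have $\mathrm{Opt}\subset A_{t-1}$. All three candidates contain an optimum, so all $\alpha_i\ge0$ by (P). Since $g_t,g_{t+1}>0$, equation (2) shows that at least two of the $\alpha_i$ are positive. Both gains are therefore positive after selection.

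*The index decreases quickly.* Suppose that $s>n-r$, so that $f$ is nonconstant on $A_s$. The index decreases as soon as $g_s>0$. Waiting for any specified site takes $n$ generations in expectation. There are three cases.

*Case 1: $g_t>0$ for some $t<s$.* By Lemma 2(a), this gain stays positive until site $t$ is drawn. Then $g_{t+1}>0$ by Lemma 2(b). Repeating, we reach $g_s>0$ in expected time at most $ns$.

*Case 2: $g_t<0$ for some $t\le s$.* This gain stays negative until site $t-1$ is drawn. By Lemma 2(c), it then becomes positive or we get $g_{t-1}<0$. At $t=1$ only the first outcome is possible. A positive gain at a level at most $s$ therefore appears in expected time at most $ns$.

*Case 3: $g_1=\dots=g_s=0$.* We first check that $A_s$ stays fixed. Only site $s$ can change it, and only if $s<n$. At that site $\alpha_1>0$ and $\alpha_2+\alpha_3=0$.

Take an optimum $y\in A_s$. If $y\in A_{s-1}$, it lies in both $B_2$ and $B_3$, and (P) gives $\alpha_2,\alpha_3\ge0$. Otherwise it lies in both of their complements in $A_{s+1}$, and (P) gives $\alpha_2,\alpha_3\le0$. In either event $\alpha_2=\alpha_3=0$, and the parent is the unique winner.

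At site 0 the two candidates tie. At a site $1\le t<s$ we have $\alpha_1=0$ and $\alpha_2=-\alpha_3$. So either all candidates tie, or selection creates a positive gain.

The flag inside $A_s$ can therefore be coupled with the free walk so that the two agree, and are flat, until a positive gain appears. By Lemma 4(b), this happens within $75ns$ generations with probability at least $1/9$, from any flat flag. The expected waiting time is at most $675ns$.

Altogether, the index decreases in expected time at most $677ns\le677n^2$. It can decrease at most $r$ times. ∎

### 6.2 Layered evolution

**Theorem 2.** *For every $f$, Algorithm 2 uses at most $108n^2$ energy evaluations. Its output is supported on $\mathrm{Opt}$ with probability at least*

$$(1-q)^n\Big(\frac q{1-q}\Big)^{\delta(f)}-e^{-n},$$

*where $0^0=1$. If $f$ is frustration-free and $q=0$, the output is the uniform superposition of all optima with probability at least $1-e^{-n}$.*

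*Proof.* A round uses at most $2+3(s-1)+1\le3n$ evaluations. Call it successful if $s$ decreases. No round succeeds when $f$ is constant on $A_s$.

Suppose that $f$ is nonconstant on $A_s$. Generate the random flag from the top, choosing at each level a uniform split and then a uniform half. By Lemma 4(a), a nonzero gain occurs with probability at least $2/9$. The first one is equally likely to have either sign.

So with probability at least $1/9$ there is a $t\le s$ with $g_t>0$. Sites below $t$ keep this gain positive, and sites $t,\dots,s-1$ carry it to level $s$ by Lemma 2(b). The round then succeeds.

There can be at most $n$ successes. By the Chernoff bound, $f$ is still nonconstant on $A_s$ at the end with probability at most

$$\Pr[\mathrm{Bin}(36n,1/9)<n]\le e^{-9n/8}\le e^{-n}.$$

Now remove the limit on the number of rounds, and put $\rho=q/(1-q)\le1$. We claim that, from $A_s=A$ meeting $\mathrm{Opt}$, the process ends inside $\mathrm{Opt}$ with probability at least $(1-q)^s\rho^{\delta(A)}$.

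This is clear if $f$ is constant on $A$. Otherwise the next success selects a proper split. Let $B$ be the half attaining the minimum in the definition of $\delta$ for that split. Step 3 keeps $B$ with probability $(1-q)\rho^{\mathbf 1[m(B)<m(A)]}$, and the claim follows by induction on $s$. Restoring the limit costs at most $e^{-n}$.

If $f$ is frustration-free and $q=0$, property (P) keeps $\mathrm{Opt}\subset A_s$ throughout. Once $f$ is constant on $A_s$, the two sets are equal. ∎

With $q=1/n$, the success probability is at least $n^{-\delta(f)}/4-e^{-n}$. For bounded discrepancy, restarts therefore find an optimum with constant probability in $O(n^{\delta(f)+2})$ evaluations.

The quadratic cost in the frustration-free case cannot be improved.

**Proposition 3.** *Suppose that an algorithm accesses $H$ only by comparing the energies of pairs of circuits. Suppose that, for every frustration-free $H$, it outputs a circuit for the uniform superposition of all optima with probability at least $1/2$. Then it needs $\Omega(n^2)$ comparisons in the worst case.*

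*Proof.* Each linear subspace $V$ is the optimum set of $\sum_a\chi_a$, where $a$ runs over a basis of $V^\perp$. There are at least $2^{\lfloor n^2/4\rfloor}$ subspaces of dimension $\lfloor n/2\rfloor$.

With its random bits fixed, an algorithm making at most $C$ comparisons has at most $3^C$ outputs. Averaging over $V$ gives $3^C\ge2^{\lfloor n^2/4\rfloor-1}$. ∎

### 6.3 Combinatorial Optimization

To apply Theorem 2 we bound the discrepancy. The *blocks* of a graph are its bridges and its maximal 2-connected subgraphs.

**Proposition 4.**

*(a) If an optimum of $f$ violates $k$ terms, then $\delta(f)\le k$.*

*(b) Suppose that each block of a graph is bipartite with positive weights, or complete with equal positive weights. Then its cut function has $\delta=0$.*

*(c) Start from a disjoint union of unweighted cliques, and add or delete edges within a set $S$ of $k$ vertices. The resulting cut function has $\delta\le3k$.*

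*Proof.* (a) Always choose the half containing the given optimum. If this is the worse half, equation (1) shows that a violated term becomes constant at this step. Each term becomes constant only once.

(b) The edge parities of different blocks span linearly independent spaces. After a linear change of variables, the cut function is thus a sum of functions of disjoint sets of variables. On a product subspace, a proper split concerns only one summand, and both halves are again products. So it suffices to treat a single block.

A bipartite block is covered by (a). For a clique on $\ell$ vertices, put $z_i=(-1)^{y_i}$ and $\sigma=\sum_iz_i$. The cut is proportional to $\ell^2-\sigma^2$.

A proper split fixes some product $z_iz_j$, and the better half is $z_i=-z_j$. This removes both vertices from $\sigma$ and preserves $\min|\sigma|=\ell\bmod2$. Induction on $\ell$ finishes the proof.

(c) Up to a constant, the cut is $-\frac14\sum_K\sigma_K^2$ plus a quadratic form in the spins of $S$. Here $K$ runs over the cliques and $\sigma_K=\sum_{i\in K}z_i$.

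Each subspace reached by proper splits is a partition of the vertices into clusters with fixed relative signs. Each proper split merges two clusters. The *charge* of a cluster in $K$ is the absolute value of its contribution to $\sigma_K$. Call a vertex *fresh* if it is outside $S$ and forms a cluster by itself.

We maintain an optimum $z^*$ in the current subspace and always choose the half containing it. Permuting its values on the fresh vertices of one clique preserves both optimality and membership. Call a clique *mixed* while its fresh vertices take both values in $z^*$.

Suppose that a split involves a fresh vertex of a mixed clique $K$. There are two possibilities.

- Its partner is another fresh vertex of $K$. The better half gives them opposite signs, and $f$ no longer depends on the resulting pair.
- Its partner is a non-fresh cluster with nonzero charge in $K$. The better half lowers this charge by one.

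In both cases a permutation puts $z^*$ in the better half, so the step adds nothing to the discrepancy.

While $K$ is mixed, the total charge in $K$ of the non-fresh clusters never increases. It starts at $k_K=|S\cap K|$. When $K$ first fails to be mixed, suppose that $\ell\ge1$ fresh vertices remain, all with value $+1$, say. Then $\sigma_K\ge\ell-k_K$. Also $\sigma_K\le1$, since otherwise flipping a fresh vertex would improve $z^*$. Hence $\ell\le k_K+1$. If $k_K=0$, the function does not depend on the one remaining vertex.

Mark the vertices of $S$, together with these remaining fresh vertices in the cliques that meet $S$. At most $3k$ vertices are marked. Every step not treated above merges two clusters that contain marked vertices, so there are at most $3k$ such steps. ∎

Part (b) covers the ladder and barbell benchmarks of [1] at every size. With probability at least $1-e^{-n}$, Algorithm 2 with $q=0$ returns a circuit whose every measurement is a maximum cut. If one cut is enough, the state $|\psi_0\rangle$ can be prepared with at most $n$ ROTs and no CNOTs.

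Part (c) covers caveman graphs with boundedly many caves of any size, although the exponent is large.

QAOA, the baseline in [1], cannot match the ladder result at bounded depth. The following is an instance of the light-cone arguments in [8, 23].

**Proposition 5.** *On the ladder with $n$ vertices, $p$-layer QAOA outputs a maximum cut with probability at most $2^{1-\lceil n/(4p+2)\rceil}$, for any angles.*

*Proof.* Choose $\lceil n/(4p+2)\rceil$ vertices on one rail, spaced $2p+1$ apart. Their backward light cones are disjoint and the input is a product state, so their measured bits are independent. Each bit is uniform by the global flip symmetry. The ladder has only two optimal strings. ∎

### 6.4 Selection of the architecture is needed

Suppose that mutations flip input bits of a CNOT circuit that is fixed, or that changes without regard to fitness. The search then starts at some $x_0$ and proposes shifts $d_1,d_2,\dots$. It moves from $x$ to $x+d_j$ whenever $f$ does not decrease. We allow $(x_0,d_1,d_2,\dots)$ to have any joint distribution independent of the instance.

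**Theorem 6.** *Let $f(x)=n-2|Mx+b|$, where $M\in GL_n(\mathbb F_2)$ and $b\in\mathbb F_2^n$ are independent and uniform, and $|\cdot|$ is Hamming weight. If $T+1\le2^{n^{1/3}/2}$, any such search finds the optimum within $T$ steps with probability $2^{-\Omega(n^{1/3})}$.*

These are the Affine OneMax functions. All are frustration-free, so Algorithm 1 solves each of them in $O(n^3)$ expected generations.

*Proof.* Put $y_j=Mx_j+b$, $u_j=Md_j$ and $h=n^{2/3}/2$. The point $y_0$ is uniform and independent of $(u_j)$. If $d_j\ne0$, then $u_j$ is a uniform nonzero vector.

By Hoeffding's inequality, with probability at least $1-(T+1)e^{-2h^2/n}$ we have $|y_0|\le n/2+h$, and $|u_j|\ge n/2-h$ for all nonzero $u_j$ with $j\le T$. On this event, a jump to $0$ starts from weight at least $n/2-h$. A successful run therefore makes at most $2h+1$ strict improvements.

Fix $(u_j)$ and the set of times of strict improvement. A successful run is then determined backwards from $y_T=0$. At an improvement, $y_{j-1}=y_j+u_j$. At any other time, $y_{j-1}=y_j+u_j$ if $|y_j+u_j|=|y_j|$, and $y_{j-1}=y_j$ otherwise.

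So at most $(T+1)^{2h+1}$ starting points give such a run. The success probability is at most

$$(T+1)e^{-n^{1/3}/2}+(T+1)^{2h+1}2^{-n}\le(2/e)^{n^{1/3}/2}+2^{-(n-n^{1/3})/2}.\qquad∎$$

### 6.5 Finite sampling

Suppose that the $c_a$ are integers, and let $W=\sum_{a\ne0}|c_a|$. Every energy $m(A)$ is then an integer, and single-shot values lie in an interval of length $2W$.

Estimate each energy from $\lceil8W^2\ln(2E/\eta)\rceil$ shots and round to the nearest integer. By Hoeffding's inequality and a union bound, the first $E$ evaluations are all exact with probability at least $1-\eta$.

Both algorithms thus need only polynomially many shots when $W$ is polynomial. For unweighted MaxCut, use twice the cut value, so that $W$ is the number of edges. For satisfiable 3-regular 3-XORSAT we have $W=n$, and Algorithm 2 uses $O(n^4\log n)$ shots in total.

## 7 Multiple Objective Optimization

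So far, a single optimum could be prepared without entanglement. Combining two objectives gives problems in which the evolved CNOTs are needed in the final circuit.

Let $H=H_Z+H_X$, with $H_Z=\sum_ac_aZ^a$ and $H_X=\sum_bc'_bX^b$. Assume that all terms commute and that each part is frustration-free in its own basis. Up to an overall sign and a constant, this includes every CSS code Hamiltonian with positive weights. Examples are the toric code and the NLTS Hamiltonians of [24], whose low-energy states have no constant-depth circuits.

We evolve one parent for each objective.

1. Run Algorithm 2 with $q=0$ on $H_Z$, obtaining a state $|\psi\rangle$.
2. Run it on $H_X$ with a Hadamard on every output wire. Let $z$ be the point $A_0$ of the final genome.
3. Cross the parents by appending $Z^z$ to the first circuit.

**Theorem 7.** *With probability at least $1-2e^{-n}$, the state $Z^z|\psi\rangle$ is an exact ground state of $-H$. The procedure uses at most $216n^2$ energy evaluations. Its output has depth $O(n)$ and at most $n(n-1)$ nearest-neighbour CNOTs.*

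*Proof.* By Theorem 2, both runs succeed with the stated probability. Then $|\psi\rangle$ is uniform over the whole optimum set $x+V$ of $H_Z$, where

$$V=\{v:a\cdot v=0\text{ whenever }c_a\ne0\}.$$

Every nonconstant $Z$ term has its largest eigenvalue on $|\psi\rangle$, and hence also on $Z^z|\psi\rangle$.

Let $b\ne0$ with $c'_b\ne0$. Commutation gives $b\in V$, so $X^b|\psi\rangle=|\psi\rangle$. Since $z$ violates no term of the second objective,

$$c'_bX^bZ^z|\psi\rangle=c'_b(-1)^{b\cdot z}Z^z|\psi\rangle=|c'_b|\,Z^z|\psi\rangle.$$

All terms are therefore maximized at once. Lemma 1 gives the circuit size. ∎

Access to the total energy is enough. Applying an independent random $Z$ to each output wire in every shot averages the nonconstant $X$ terms to zero. Random $X$ gates do the same for the $Z$ terms.

## 8 Conclusions

We have shown that random nearest-neighbour gate insertions, selected on nested inputs, solve every frustration-free Ising problem exactly with polynomially many energy evaluations. A layered schedule uses the optimal number of comparisons up to a constant factor. It extends to CSS ground states and to MaxCut on the ladder, barbell and bounded-cave caveman families, which QNEAT treated numerically at eight vertices.

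The results have limits. Nested QNEAT keeps the architecture of [1] but changes its mutation and selection rules, so the theorems do not apply to the original algorithm. We give no guarantee for its reinforcement learning tasks. On strongly frustrated instances, such as random graphs, Theorem 2 need not give a polynomial bound. It remains open whether Algorithm 1 already converges in $O(n^2)$ generations, and whether nested selection can be extended to continuous rotation angles.

## References

[1] A. Giovagnoli, Y. Ma, V. Tresp. QNEAT: Natural evolution of variational quantum circuit architecture. arXiv:2304.06981.

[2] J. R. McClean et al. Barren plateaus in quantum neural network training landscapes. *Nat. Commun.* 9, 4812 (2018).

[3] K. O. Stanley, R. Miikkulainen. Evolving neural networks through augmenting topologies. *Evol. Comput.* 10 (2002).

[4] E. Farhi, J. Goldstone, S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.

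[5] A. G. Rattew et al. A domain-agnostic, noise-resistant, hardware-efficient evolutionary variational quantum eigensolver. arXiv:1910.09694.

[6] D. Kar, D. Krutz, T. Desell. Investigating quantum circuit designs using neuro-evolution. arXiv:2602.03840. D. Kar, R. Vogt, T. Desell. Self-tuning evolutionary search in quantum circuits for classification and continuous control. arXiv:2612.02645.

[7] H. Situ, Z. He, L. Li. Recent advances in quantum architecture search. arXiv:2604.26289.

[8] S. Bravyi, A. Kliesch, R. Koenig, E. Tang. Obstacles to variational quantum optimization from symmetry protection. *Phys. Rev. Lett.* 125, 260505 (2020).

[9] M. H. Muñoz-Arias, S. Kourtis, A. Blais. Low-depth Clifford circuits approximately solve MaxCut. arXiv:2310.15022.

[10] C. Wu, J. Wang, F. Zuo. Stabilizer approximation III: Maximum cut. arXiv:2303.17215.

[11] S. Hadfield, L. T. Braydwood, E. Rieffel. Iterative quantum optimization: From greedy reductions to branch-and-bound. arXiv:2611.00678.

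[12] R. Crowston, G. Gutin, M. Jones, E. J. Kim, I. Z. Ruzsa. Systems of linear equations over $\mathbb F_2$ and problems parameterized above average. *SWAT* (2010).

[13] M. Kowalsky, T. Albash, I. Hen, D. A. Lidar. 3-regular 3-XORSAT planted solutions benchmark of classical and quantum heuristic optimizers. arXiv:2103.08464.

[14] I. Meirzada et al. LightSolver: A new quantum-inspired solver cracks the 3-regular 3-XORSAT challenge. arXiv:2207.09517.

[15] I. Hen. Equation planting: A tool for benchmarking Ising machines. arXiv:1903.10928.

[16] G. E. Liepins, M. D. Vose. Representational issues in genetic optimization. *J. Exp. Theor. Artif. Intell.* 2 (1990).

[17] A. Berny. Affine OneMax. arXiv:2106.06876.

[18] E. Kushilevitz, Y. Mansour. Learning decision trees using the Fourier spectrum. *SIAM J. Comput.* 22 (1993).

[19] J. H. Holland. *Adaptation in Natural and Artificial Systems* (1975).

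[20] L. G. Valiant, V. V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.* 47 (1986).

[21] J. Dymara, T. Januszkiewicz. Cohomology of buildings and their automorphism groups. *Invent. Math.* 150 (2002). M. Kassabov. Subspace arrangements and property T. *Groups Geom. Dyn.* 5 (2011).

[22] W. D. Harvey, M. L. Ginsberg. Limited discrepancy search. *IJCAI* (1995).

[23] E. Farhi, D. Gamarnik, S. Gutmann. The quantum approximate optimization algorithm needs to see the whole graph: Worst case examples. arXiv:2005.08747.

[24] A. Anshu, N. P. Breuckmann, C. Nirkhe. NLTS Hamiltonians from good quantum codes. *STOC* (2023).
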